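# A short proof of the Lian–Stenlund theorem on Lyapunov exponents of noisy circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Stenlund proved that the circle maps $x\mapsto a+x+L\psi(x)$, perturbed by noise of amplitude as small as order $1/L$, have Lyapunov exponent at least $(\frac12-o(1))\log L$ for most parameters $a$. We give a short, self-contained proof of their main theorems. The technical core of their proof, a pointwise estimate of the two-step transition density, is replaced by the observation that two events are disjoint. A separate argument raises the constant $\frac12$ to the optimal value $1$.

## 1. The theorem and previous work

Let $\mathbb S=\mathbb R/\mathbb Z$, with Lebesgue measure $m$. Let $\psi:\mathbb S\to\mathbb R$ be a $C^2$ function with $N$ critical points, all nondegenerate. For $a\in\mathbb S$ and $L>0$, put
$$f(x)=f_a(x)=a+x+L\psi(x).$$
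We use the same letter for this circle map and for its lift to $\mathbb R$. Consider the Markov chain
$$x_{n+1}=f(x_n)+\omega_{n+1}\pmod 1,$$
where the $\omega_n$ are independent and uniform on $[-\varepsilon,\varepsilon]$. The Lyapunov exponent of an ergodic stationary probability measure $\mu$ is
$$\lambda=\lambda_a(L)=\int\log|f'|\,d\mu .$$
The sets $I_t=\{x\in\mathbb S:|f'(x)|\le t\}$ do not depend on $a$. Let $b_2$ be the length of the longest component of $I_2$. Throughout, $C$ denotes constants depending only on $\psi$, and "large $L$" means larger than such a constant.

**Theorem A.** *For large $L$ there is a set $A_L\subset\mathbb S$, a union of at most $N^2$ arcs with $m(A_L)\ge 1-C/\log L$, such that the following hold for every $\varepsilon>b_2/2$.*

*(i) For every $a$ there is exactly one stationary probability measure. It is ergodic and equivalent to $m$.*

*(ii) For every $a$, we have $\lambda\ge\log\bigl(L\min(\varepsilon,1)\bigr)-C$.*

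*(iii) For every $a\in A_L$, we have $\lambda\ge\frac12\log(L/\log L)-C$.*

Since $b_2=O(1/L)$ by (1) below, this contains both main results of Lian and Stenlund [LS], including their ergodicity assertions.

- **[LS, Theorem 2].** If $\varepsilon\ge cL^{\beta-1}$ with $c>0$ and $0<\beta\le1$, then
$$\liminf_{L\to\infty}\ \inf_a\ \lambda_a(L)/\log L\ge\beta .$$
- **[LS, Theorem 5].** There are unions $A_L$ of at most $N^2$ intervals, with $m(A_L)\to1$, such that $\varepsilon>b_2/2$ implies
$$\liminf_{L\to\infty}\ \inf_{a\in A_L}\ \lambda_a(L)/\log L\ge\tfrac12 .$$

As in the proof in [LS], parameter intervals are counted on the circle.

### Previous work

The original proof is the simplest earlier proof of these theorems that I know. Later papers treat neighbouring problems.

- Blumenthal and Yang [BY] allow much smaller noise for the maps $L\psi+a$, under a finite-time condition on the critical orbits. Their proof is considerably longer, and their lower bound is at most $\frac1{10}\log L$.
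- Lamb, Tenaglia and Turaev [LTT] obtain positive exponents and random horseshoes. In their example $L\sin(2\pi x)+a$, the noise has amplitude at least of order $L^{-1/2}$.
- Blumenthal, Xue and Young [BXY] treat area-preserving maps of the torus, for which Lebesgue measure is stationary.

### What is new

The main simplification is in (iii). Lian and Stenlund show that the critical region has small stationary measure. To do so, they derive a two-step formula for the density, decompose the preimage of a noise interval into components, estimate the lengths and spacings of those components, and count how many can meet a second noise interval.

None of this is needed, and we never show that the critical region has small measure. For $a\in A_L$, each visit to that region is followed by a step with derivative of almost order $L$. Stationarity turns this into inequality (3) below, which gives (iii) at once.

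The principle that expansion after a critical visit compensates for the visit is the classical idea of a bound period [BC], used for noisy maps in [BY]. Our $A_L$ is the parameter set of [LS] with one threshold changed.

Parts (i) and (ii) use the same elementary inputs as [LS], namely growth of intervals and the one-step density bound. In (i), choosing a longest interval replaces their induction modulo null sets and their argument on path space. In (ii), one integral replaces their lemma on the logarithmic singularity and their separate cases $\beta<1$ and $\beta=1$.

Section 2 is the entire proof. Sections 3 and 4 are complements and are not used in it.

## 2. Proof of Theorem A

Choose disjoint closed arcs $U_1,\dots,U_N$ centred at the critical points of $\psi$, and $\kappa>0$, such that $\kappa\le|\psi''|\le1/\kappa$ on these arcs and $|\psi'|\ge2\kappa$ outside their interiors. For large $L$, we have $|f'|>\kappa L$ outside the interiors. On each $U_i$, the function $f'$ is monotone and changes sign, with $\kappa L\le|f''|\le L/\kappa$. So for $0<t\le\kappa L$,
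$$I_t\text{ consists of $N$ arcs, one in each $U_i$, of lengths between }\frac{2\kappa t}{L}\text{ and }\frac{2t}{\kappa L}.\tag{1}$$
In particular $m(I_t)\le 2Nt/(\kappa L)$. This bound also holds for $t>\kappa L$, where it is trivial.

A stationary probability measure exists by the Krylov–Bogolyubov theorem, because $\mathbb S$ is compact and the transition probabilities depend continuously on the starting point. Let $\mu$ be any such measure.

### Proof of (i)

Let $S$ be the support of $\mu$, and let $O=f(S)+(-\varepsilon,\varepsilon)$, a nonempty open set. By stationarity, $\mu$ has a density whose value at $y$ is at least
$$\frac1{2\varepsilon}\,\mu\{x:\operatorname{dist}(f(x),y)<\varepsilon\}.$$
For $y\in O$ this is positive, since the set in braces is open and meets $S$. Hence $O\subset S$, and so $f(O)+(-\varepsilon,\varepsilon)\subset O$.

Suppose $O\ne\mathbb S$. Lift $O$ to $\mathbb R$ and let $J$ be a longest component. The interval $f(J)+(-\varepsilon,\varepsilon)$ lies in some component, so
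$$|f(J)|+2\varepsilon\le|J|\le1 .$$
For large $L$, the map $f$ stretches each gap between consecutive arcs $U_i$ to length greater than $1$. Thus $J$ meets at most one of the lifted arcs. It follows that $f$ has at most two monotone pieces on $J$, and that $|f'|>2$ on $J$ outside an interval of length at most $b_2$. Therefore
$$2|f(J)|\ \ge\ \int_J|f'|\,dx\ \ge\ 2(|J|-b_2).$$
The last two displays give $2\varepsilon\le b_2$, a contradiction.

So $O=\mathbb S$, and every stationary probability measure is equivalent to $m$. In particular, no two nonzero finite stationary measures are mutually singular.

Ergodicity follows, because the restrictions of $\mu$ to an invariant set and to its complement are stationary. For uniqueness, let $\nu$ be the difference of two stationary probabilities, and let $P$ be the transition operator on measures. Positivity of $P$ gives $P\nu^\pm\ge\nu^\pm$, and equality holds because the masses agree. Thus $\nu^+$ and $\nu^-$ are stationary, mutually singular and of equal mass, so both vanish. ∎

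### Proof of (ii)

The noise, reduced modulo $1$, has density at most $1+1/(2\varepsilon)\le2/\min(\varepsilon,1)$. By stationarity, so does $\mu$. Hence
$$\mu(I_t)\le \frac ts\quad\text{for all }t>0,\qquad\text{where } s=\frac{\kappa L\min(\varepsilon,1)}{4N}.$$
Write $\log^+=\max(\log,0)$. By Tonelli's theorem, for every $r>0$,
$$\int\log^+\frac r{|f'|}\,d\mu=\int_0^r\mu(I_t)\,\frac{dt}t\le\frac rs.\tag{2}$$
In particular $\log|f'|$ is integrable. Taking $r=s$ gives $\log s-\lambda\le1$, which is (ii). ∎

### Proof of (iii)

Put $K=\sqrt{L/\log L}$ and
$$A_L=\bigl\{a:\operatorname{dist}\bigl(f_a(I_K),I_{K^2}\bigr)>L^{-1/2}\bigr\}.$$
By (1), each of $f_0(I_K)$ and $I_{K^2}$ is a union of $N$ arcs of length at most $2K^2/(\kappa L)$. Since $f_a=f_0+a$, the complement of $A_L$ is a union of $N^2$ arcs of length at most $C/\log L$. So $A_L$ has the stated form and measure.

Let $a\in A_L$. By (ii), we may assume $\varepsilon\le L^{-1/2}$. Then the events $\{x_0\in I_K\}$ and $\{x_1\in I_{K^2}\}$ are disjoint. If $x_0$ has law $\mu$, then so does $x_1$. Hence
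$$\mu(I_K)+\mu(I_{K^2})\le1.\tag{3}$$
Integrating the pointwise inequality
$$\log^+|f'|\ \ge\ \bigl(2-\mathbf 1_{I_K}-\mathbf 1_{I_{K^2}}\bigr)\log K$$
therefore gives $\int\log^+|f'|\,d\mu\ge\log K$. Subtracting (2) with $r=1$, we obtain
$$\lambda\ge\log K-1/s .$$
Finally, $\varepsilon>b_2/2\ge2\kappa/L$ by (1), so $1/s\le C$. This proves (iii) and completes the proof of Theorem A. ∎

## 3. Complement: the optimal constant

Lian and Stenlund remark that their constant $\frac12$ is an artifact of the proof. In fact both $\frac12$ and $\beta$ can be replaced by $1$, which is optimal because $|f'|\le CL$. Here we do use their idea of looking back two steps, but only away from the critical points. Near those points, we bound the density in terms of its own supremum.

**Theorem B.** *Let $L$ be large, let $\varepsilon>b_2/2$, and put $C_0=32N^2/\kappa$. If $a\in A_L$, or if $\varepsilon\ge C_0/L$ and $a$ is arbitrary, then*
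$$\lambda\ge\log(L/\log L)-C.$$

*Proof.* By Theorem A(ii), we may assume $\varepsilon<\frac12$. Then $\mu$ has density
$$\rho(y)=\frac{\mu(E_y)}{2\varepsilon},\qquad E_y=f^{-1}[y-\varepsilon,y+\varepsilon]\subset\mathbb S .$$
Put $T=K^2=L/\log L$ and $R=\sup_{I_T}\rho<\infty$. Fix $y\in I_T$, and split $E=E_y$ into three parts.

*The part in $I_{8N}$.* If $\varepsilon\ge C_0/L$, it has length at most $m(I_{8N})\le\varepsilon/2$. Otherwise $a\in A_L$ and $\varepsilon\le L^{-1/2}$. In that case it is empty, since $I_{8N}\subset I_K$.

*The part in $I_T\setminus I_{8N}$.* The set $I_T\setminus I_{8N}$ consists of $2N$ intervals $J$, on each of which $f$ and $|f'|$ are monotone. List the preimages in $J$ of a point of $\mathbb S$ as $p_1,p_2,\dots$, in order of increasing $|f'|$. Then $|f'(p_1)|>8N$. For $k\ge2$, the mean value theorem gives $1\le|f'(p_k)|\,|p_k-p_{k-1}|$. Thus
$$\sum_k\frac1{|f'(p_k)|}\le\frac1{8N}+|J| .$$
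Changing variables and summing over $J$, we find that this part of $E$ has length at most $2\varepsilon\bigl(\frac14+m(I_T)\bigr)\le\varepsilon$.

Together, the first two parts give $\mu(E\cap I_T)\le\frac32\varepsilon R$.

*The part outside $I_T$.* Let $J$ be any arc of length $2\varepsilon$. On $J$, the map $f$ has at most $N+1$ monotone pieces and total variation at most $CL\varepsilon$. Since $L\varepsilon\ge2\kappa$, every point of $\mathbb S$ has at most $CL\varepsilon$ preimages in $J$. Hence
$$T\,m\bigl((J\cap E)\setminus I_T\bigr)\le\int_{J\cap E}|f'|\,dx\le2\varepsilon\cdot CL\varepsilon .$$
By stationarity, $\mu$ is an average of uniform distributions on such arcs. So $\mu(E\setminus I_T)\le CL\varepsilon/T$.

Add these bounds, divide by $2\varepsilon$, and take the supremum over $y$. This gives $R\le\frac34R+CL/T$, so $R\le CL/T$. Consequently $\mu(I_t)\le Ct/T$ for $t\le T$. The identity in (2), with $r=T$, now gives $\log T-\lambda\le C$. ∎

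## 4. Complement: ergodicity for arbitrary $L$

The auxiliary Theorem 1 of [LS] has two clauses. The clause for large $L$ is Theorem A(i). The other clause, which their main results do not need, asserts the same conclusion for every $L>0$ when $\varepsilon>m(I_{N+1})/2$. Its proof treats $N$ as a bound for the number of turning points of $f$. With that reading, our argument proves it too.

**Proposition C.** *Let $L>0$, and suppose that $n$ points cut $\mathbb S$ into arcs on which $f$ is monotone. If $\varepsilon>m(I_{n+1})/2$, then the conclusion of Theorem A(i) holds.*

*Proof.* In the proof of (i), the interval $J$ has length at most $1$, so $f$ has at most $n+1$ monotone pieces on it. Hence
$$(n+1)|f(J)|\ge\int_J|f'|\,dx\ge(n+1)\bigl(|J|-m(I_{n+1})\bigr).$$
This contradicts $|f(J)|+2\varepsilon\le|J|$. The rest of the proof is unchanged. ∎

For large $L$ one can take $n=N$. For small $L$ the distinction matters: the following example shows that the clause is false as literally stated in the arXiv version of [LS].

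Divide $J=[0,0.8]$ into $100$ equal blocks. Consider the periodic step function equal to $\frac12$ on the first seven eighths of each block, to $-\frac72$ on the last eighth, and to $5$ on $(0.8,1)$. Its integral is $0$ over each block and $1$ over $\mathbb S$. Let $g$ be its convolution with a sufficiently narrow standard mollifier. Take
$$\psi(x)=\int_0^x(g(t)-1)\,dt,\qquad L=1,\qquad a=0.4 .$$
Then $f'=g$ takes the value $1$ exactly twice, both times transversally, so $N=2$. Also $m(I_3)<0.72$ and $f(J)\subset(0.38,0.42)$. With $\varepsilon=0.37>m(I_3)/2$, a chain started in $J$ never leaves $J$. It therefore has a stationary measure that is not equivalent to $m$.

## References

[BC] M. Benedicks and L. Carleson, *On iterations of $1-ax^2$ on $(-1,1)$*, Ann. of Math. 122 (1985), 1–25.

[BXY] A. Blumenthal, J. Xue and L.-S. Young, *Lyapunov exponents for random perturbations of some area-preserving maps including the standard map*, Ann. of Math. 185 (2017), 285–310.

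[BY] A. Blumenthal and Y. Yang, *Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022), 419–455.

[LS] Z. Lian and M. Stenlund, *Positive Lyapunov exponent by a random perturbation*, Dyn. Syst. 27 (2012), 239–252. Theorem numbers refer to arXiv:1012.4303.

[LTT] J. S. W. Lamb, G. Tenaglia and D. Turaev, *Horseshoes for a class of nonuniformly expanding random circle maps*, Ann. Henri Poincaré 27 (2026), 995–1032; arXiv:2304.03685.
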